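\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{dfn*}{Definition}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\brac}[1]{\left(#1\right)}
\newcommand{\scalar}[1]{\left\langle#1\right\rangle}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Var}{\textnormal{Var}}
\newcommand{\dist}{\textnormal{dist}}

\begin{document}

\title{On the role of Flatness in the\\ Kannan--Lov\'asz--Simonovits Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By the recently proved Kannan--Lov\'asz--Simonovits (KLS) conjecture, linear functionals determine the Cheeger constant and the spectral gap of a convex body up to a universal factor. We determine what remains of this under the curvature condition $CD(0,\infty)$, where the linear functionals are the differences of squared distance functions. The optimal factor in dimension $n$ is of order exactly $\sqrt{n}$. Thus the original 1995 estimate of KLS, which E.~Milman extended to manifolds, cannot be improved there. The obstruction does not depend on our choice of linear functionals: we construct two closed $n$-manifolds of positive Ricci curvature whose spectral gaps differ by a factor of at least $cn$, although the mutual distances of $e^{cn}$ random points on them can be coupled to agree to within $e^{-c\sqrt{n}}$. Bobkov's variance bound and the log-Sobolev inequality for subgaussian log-concave measures therefore have no Riemannian versions either. Finally, we show that the KLS theorem fails even under non-negative sectional curvature, by a factor of at least $c n^{1/4}$. The main construction is a warped product in which almost all minimizing geodesics pass through a common neck.
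\end{abstract}

\section{Introduction}

Let $(M,g)$ be a smooth, complete, connected and oriented Riemannian manifold of dimension $n \geq 2$, with geodesic distance $d$, and let $\mu$ be a probability measure on a subset $\Omega \subset M$. Many dimension-free facts about isoperimetry in convex bodies use convexity only through a lower bound on the Ricci curvature, and so they hold in the following generality.

\begin{dfn*}
The space $(\Omega,d,\mu)$ satisfies the \emph{convexity assumptions} if:
\begin{itemize}
\item $\Omega$ is compact, and is either all of $M$ or the closure of a domain whose boundary is smooth with non-negative second fundamental form. Any two points of $\Omega$ are joined by a minimizing geodesic of $M$ which lies in $\Omega$.
\item $d\mu = e^{-\psi}\, dvol_M|_\Omega$, where $\psi$ is smooth and $Ric_g + Hess_g \psi \geq 0$ on $\Omega$.
\end{itemize}
\end{dfn*}

The last requirement is the $CD(0,\infty)$ condition of Bakry and \'Emery \cite{BE}. The subject of this work is whether the strongest of the Euclidean facts, the KLS theorem, holds in this generality too. Throughout, $c,C,n_0$ denote positive universal constants, whose values may change from line to line, and $A \simeq B$ means $cB \leq A \leq CB$.

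\subsection{From Lipschitz Functions to Linear Functionals}

Let $\mu^+$ denote Minkowski's boundary measure. The Cheeger, Poincar\'e and First-Moment constants $D_{Che}$, $D_{Poin}$ and $D_{FM}$ are the largest constants for which:
\begin{gather*}
\mu^+(A) \geq D_{Che} \min(\mu(A),1-\mu(A)) ~, \qquad D_{Poin}^2 \Var_\mu f \leq \int \abs{\nabla f}^2 d\mu ~, \\
D_{FM} \norm{f - E_\mu f}_{L_1(\mu)} \leq \norm{f}_{Lip} ~,
\end{gather*}
for all Borel sets $A$ and Lipschitz functions $f$. The spectral gap is $D_{Poin}^2$. The next theorem is the main result of \cite{Milman}, and completes earlier work of Maz'ya, Cheeger, Gromov--V.~Milman, Buser and Ledoux (domains with boundary are treated in Sections 3 and 6 of \cite{Milman}).

\begin{thm}[E. Milman] \label{thm:Milman}
Under the convexity assumptions, $D_{Che} \simeq D_{Poin} \simeq D_{FM}$. In particular, for every $x_0 \in \Omega$:
\begin{equation} \label{eq:first-bound}
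D_{Che} \geq \frac{c}{\int d(x_0,y) \, d\mu(y)} ~.
\end{equation}
\end{thm}

In Euclidean space, (\ref{eq:first-bound}) is due to Kannan, Lov\'asz and Simonovits \cite{KLS}. It gives $D_{Che} \geq c/(\sqrt{n}\,\sigma)$, where $\sigma^2$ is the largest variance of a linear functional of norm one, and they conjectured that the factor $\sqrt{n}$ is unnecessary. In view of Theorem \ref{thm:Milman}, this says that no Lipschitz function is much less concentrated than the worst linear one.

The factor $\sqrt{n}$ was first improved using Bobkov's bound \cite{Bobkov}, and then by means of Eldan's stochastic localization \cite{Eldan}: to $n^{1/4}$ by Lee and Vempala \cite{LV}, to $n^{o(1)}$ by Chen \cite{Chen}, and to powers of $\log n$ in \cite{KL,Klartag,Letwin}. The conjecture was proved in 2026 \cite{BKL,SZ,BK}; a short proof by the moment map is presented in \cite{MilmanKLS}.

\begin{thm}[Bizeul--Klartag--Lehec, Song--Zhang, Balasubramanian--Kasiviswanathan] \label{thm:KLS}
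For every log-concave probability density on $\Real^n$, $D_{Che} \simeq 1/\sigma$.
\end{thm}

\subsection{Linear Functionals on a Manifold}

Theorem \ref{thm:Milman} is a Riemannian statement, whereas the proofs of Theorem \ref{thm:KLS} all use the affine structure of $\Real^n$. The statement of Theorem \ref{thm:KLS}, however, can be expressed using the distance alone.

\begin{dfn*}
For distinct $a,b \in \Omega$, set:
\[
\ell_{a,b}(y) := \frac{d(a,y)^2 - d(b,y)^2}{2 d(a,b)} ~, \qquad \sigma(\Omega,d,\mu)^2 := \sup_{a \neq b \in \Omega} \Var_\mu \ell_{a,b} ~.
\]
We denote by $\K_n$ the smallest constant such that $D_{Che} \geq 1/(\K_n \sigma)$ for all $n$-dimensional spaces satisfying the convexity assumptions.
\end{dfn*}

In $\Real^n$, the functions $\ell_{a,b}$ are the linear functionals of norm one, up to additive constants. In general, $\sigma^2$ is the largest variance of a normal coordinate, taken over all base points in $\Omega$ (Lemma \ref{lem:log}). On the round sphere $\sigma \simeq 1/D_{Che}$. On a flat torus $\sigma^2$ is the norm of the covariance matrix of the Voronoi cell, and the bound $D_{Che} \geq c/\sigma$ was established by E.~Milman \cite{MilmanTori}. A Riemannian KLS theorem would assert that $\K_n$ is bounded.

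\subsection{Main Theorem}

It turns out that none of the improvements of the factor $\sqrt{n}$ carries over to manifolds.

\begin{thm} \label{thm:Main}
$\K_n \simeq \sqrt{n}$ for all $n \geq 2$.
\end{thm}

One might suspect that this is caused by the density $e^{-\psi}$, by the boundary, or by a poor definition of a linear functional. Our second result shows otherwise. Closed manifolds are equipped with their normalized volume, and $\norm{f}_{\Psi_2} := \inf\set{v > 0 \,;\, E_\mu \exp(f^2/v^2) \leq 2}$.

\begin{thm} \label{thm:closed}
For every $n \geq n_0$ and $\eta > 0$, there exist closed $n$-dimensional manifolds $M_0$ and $M_1$, with $Ric > 0$ and diameter at most $C$, such that the following holds for all $N \leq e^{cn}$.
\begin{enumerate}
\item $D_{Che}(M_0) \leq C$ and $D_{Che}(M_1) \geq c \sqrt{n}$.
\item On both manifolds, $\norm{f - E_\mu f}_{\Psi_2} \leq C/\sqrt{n}$ whenever $f = \ell_{a,b}$ with $d(a,b) \geq \eta$, and whenever:
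\begin{equation} \label{eq:Phi}
f(y) = \Phi(d(x_1,y),\ldots,d(x_N,y)) ~,
\end{equation}
where $x_1,\ldots,x_N$ are arbitrary points and $\Phi$ is $1$-Lipschitz on $\ell_\infty^N$.
\item A sample $Y_1,\ldots,Y_N$ of independent uniform points in $M_0$ can be coupled with such a sample $Y'_1,\ldots,Y'_N$ in $M_1$, so that with probability at least $1 - e^{-cn}$:
\[
\max_{i,j} \abs{d(Y_i,Y_j) - d(Y_i',Y_j')} \leq e^{-c\sqrt{n}} ~.
\]
\end{enumerate}
\end{thm}

These manifolds have some negative sectional curvatures. Forbidding this does not restore the KLS theorem either.

\begin{thm} \label{thm:sectional}
For every $n \geq n_0$, there exists an $n$-dimensional space satisfying the convexity assumptions, with non-negative sectional curvature, totally geodesic boundary and uniform measure, for which $D_{Che} \leq C / (n^{1/4} \sigma)$.
\end{thm}

We do not know the correct exponent under non-negative sectional curvature; it lies between $1/4$ and $1/2$. Nor do we know whether $\eta = 0$ is possible in Theorem \ref{thm:closed}. Our results delimit the scope of the KLS theorem, and they do not advance the Euclidean questions which it leaves open, such as the value of the optimal constant.

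\subsection{Applications}

First, Bobkov's Euclidean bound \cite{Bobkov} states that $D_{Che} \geq c\, \Var_\mu(d(x_0,\cdot)^2)^{-1/4}$ for every $x_0$. On $M_0$ the right-hand side is at least $c n^{1/4}$, so the bound fails at every base point. Similarly, a log-concave measure on $\Real^n$ whose centered linear functionals of norm one have $\Psi_2$-norm at most $v$ satisfies a log-Sobolev inequality with constant $Cv^2$ \cite{OpenAI}. The space constructed for Theorem \ref{thm:Main} has $v \leq C/\sqrt{n}$, and yet even its spectral gap is bounded.

Second, it is shown in \cite{Milman} that $1/D_{Che} \simeq \sup \int d(y,A) \, d\mu(y)$, where the supremum is over all sets with $\mu(A) \geq 1/2$. By Theorem \ref{thm:KLS}, in $\Real^n$ it is enough to test half-spaces, and hence single balls. If $A \subset M_0$ is a union of at most $e^{cn}$ balls, then $d(\cdot,A)$ is of the form (\ref{eq:Phi}), so its integral is at most $C/\sqrt{n}$, whereas the supremum is at least $c$. Exponentially many balls are therefore needed on $M_0$. By the Bishop--Gromov inequality, $C^n$ balls of a small fixed radius are enough.

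Third, the mutual distances of $Cn$ random points in a convex body determine $\sigma$ up to a constant with high probability \cite{ALPT}, and hence, by Theorem \ref{thm:KLS}, the spectral gap. Under positive Ricci curvature, exponentially many points do not suffice, even when the distances are known to accuracy $e^{-c\sqrt{n}}$.

\subsection{Ingredients in Proof of Main Theorem}

The upper bound in Theorem \ref{thm:Main} follows from (\ref{eq:first-bound}). For the lower bound, we use a warped product of the $(r,t)$-plane with a sphere of large dimension and radius. The measure lies near a segment parallel to the $t$-axis, so the $1$-Lipschitz function $t$ is not concentrated. The task is to hide $t$ from all the distance functions.

Two random points on a high-dimensional sphere are nearly orthogonal. If the radius of the sphere has a sharp minimum over one point of the plane (a \emph{neck}), then a minimizing geodesic travels to the neck, does most of its turning there, and travels back. Its length is then a sum of three terms: one for each endpoint, and one for the angle. We prescribe the endpoint term first, making it independent of $t$ near the segment, and then read off the warping function from the eikonal equation. The confinement of minimizing geodesics to a few cheap channels goes back to Hedlund's example \cite{Hedlund}, and the use of a solution of the eikonal equation as a calibration is standard in weak KAM theory.

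The neck creates negative Ricci curvature. We remove it using the density in the planar directions, and the curvature of the sphere in the remaining ones. These two remedies compete, and the point is that a single small parameter $\lambda$ accommodates both. To obtain closed manifolds, we replace the density by an additional collapsing sphere, a device used by Lott \cite{Lott}.

\medskip

Section \ref{sec:log} contains the proof of the upper bound. The metric is constructed in Section \ref{sec:metric} and the density in Section \ref{sec:density}, and the proof of Theorem \ref{thm:Main} is completed in Section \ref{sec:conc}. Theorem \ref{thm:closed} is deduced by approximation in Section \ref{sec:AA}. Section \ref{sec:sectional}, which relies only on Section \ref{sec:log}, proves Theorem \ref{thm:sectional}.

\section{The Logarithm Map} \label{sec:log}

For $y$ outside the cut locus of $x$, and so for almost every $y$, let $\log_x y \in T_x M$ denote the initial velocity of the minimizing geodesic $[0,1] \to M$ from $x$ to $y$. Thus $\log_x y = -\frac12 \nabla_x d(x,y)^2$.

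\begin{lem} \label{lem:log}
Let $\Omega$ be as in the convexity assumptions, and let $\mu$ be any absolutely continuous probability measure on $\Omega$. Let $[f]$ denote either $\norm{f - E_\mu f}_{L_2(\mu)}$ or $\norm{f - E_\mu f}_{\Psi_2}$. Then:
\[
\sup_{a \neq b \in \Omega} [\ell_{a,b}] = \sup \set{ [\scalar{\log_x(\cdot), v}] \; ; \; x \in \Omega , \; v \in T_x M , \; \abs{v} = 1} ~.
\]
\end{lem}
\begin{proof}
Let $\gamma$ be a unit-speed minimizing geodesic in $\Omega$ from $a$ to $b$. The function $s \mapsto d(\gamma(s),y)^2$ is Lipschitz, so by Fubini's theorem, for almost every $y$:
\[
\ell_{a,b}(y) = \frac{1}{d(a,b)} \int_0^{d(a,b)} \scalar{\log_{\gamma(s)} y, \dot\gamma(s)} ds ~.
\]
The triangle inequality gives ``$\leq$''. Conversely, if $\exp_x(sv) \in \Omega$ for all small $s>0$, then $\ell_{x,\exp_x(sv)} \to \scalar{\log_x(\cdot),v}$ boundedly and almost everywhere as $s \to 0$. At a boundary point this covers all $v$ pointing strictly inwards, and the remaining $v$ follow by a change of sign and by continuity.
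\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:Main}]
Let $x_0$ minimize $\int d(x,y)^2 d\mu(y)$ over $x \in \Omega$, and set $V = \int \log_{x_0} y \, d\mu(y)$. For almost every $y \in \Omega$, the minimizing geodesic from $x_0$ to $y$ is unique, and hence lies in $\Omega$. Differentiating along it gives $\scalar{V,\log_{x_0} y} \leq 0$, and integrating in $y$ gives $V = 0$. Applying Lemma \ref{lem:log} to an orthonormal basis of $T_{x_0}M$, we obtain:
\[
\int d(x_0,y)^2 d\mu(y) = \int \abs{\log_{x_0} y}^2 d\mu(y) \leq n \sigma^2 ~.
\]
It remains to invoke (\ref{eq:first-bound}).
\end{proof}

\section{The Metric} \label{sec:metric}

Write $p = (r,t)$ for points of $\Real^2$, let $B(p,\rho)$ denote closed discs, and set $p_0 := (5,0)$ and $B_3 := B(0,3)$. The construction depends on a small $\lambda \in (0,1)$ and an integer $m \geq 10/\lambda$, and we put:
\[
\eps := \frac{1}{\lambda m} \leq \frac{1}{10} ~, \qquad R := \frac{1000}{\lambda} ~.
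\]
Until $\lambda$ is fixed in Section \ref{sec:density}, the constants $c,C$ do not depend on it.

\subsection{The Eikonal}

Fix a convex body $K_0 \subset B(0,1)$ with smooth boundary, which has the origin in its interior and the segment $\set{1/2} \times [-1/2,1/2]$ in its boundary. Fix also a smooth non-decreasing function $\chi$, equal to $0$ on $(-\infty,2]$ and to $1$ on $[3,\infty)$. Define:
\begin{gather*}
A_1(p) := (\abs{p}^2 + \eps^2)^{3/4} - \eps^{3/2} ~, \qquad A_2(p) := \dist(p,K_0) + 6 ~, \\
A(p) := (1-\chi(\abs{p})) A_1(p) + \chi(\abs{p}) A_2(p) ~, \qquad G := \abs{\nabla A}^2 ~.
\end{gather*}
The function $A$ is smooth and non-negative. Set $z_0 := e^{-1/\sqrt{\eps}}$ and:
\[
\kappa(z) := \tfrac14 \min\brac{z/\sqrt{\eps} , \, z^{2/3} , \, 1} ~.
\]

\begin{lem} \label{lem:A}
\begin{enumerate}
\item $G = 1$ on $\set{\abs{p} \geq 3}$, and $A(r,t) = r + 11/2$ for $r \geq 3$ and $\abs{t} \leq 1/2$. Moreover, $A \leq 22$ on $B(p_0,11)$, and $A(p) \leq z_0$ implies $\abs{p} \leq \sqrt{2 z_0}$.
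\item $G \leq C$, $\abs{\nabla G} \leq C$, $\norm{\nabla^2 G} \leq C/\eps$ and $\norm{\nabla^2 A} \leq C/\sqrt{\eps}$.
\item $G \geq \kappa(A)$ everywhere.
\item $\int_{z_0}^{22} dz / \kappa(z) \leq 130$, and $z \leq 88 \, \kappa(z)$ for $z \in [0,22]$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $\rho = \abs{p}$. We have $A_1 \leq \rho^{3/2}$ and $A_1 \leq \frac34 \rho^2/\sqrt{\eps}$, and $A_1 \geq \rho^2/2$ for $\rho \leq 2$. In particular $A_1 \leq A_2$ on $B_3$. For $\rho \geq 2$ we have $\partial_\rho A_1 \geq 1$, and by convexity $\partial_\rho A_2 \geq \dist(p,K_0)/\rho \geq 1/2$. Hence $\partial_\rho A \geq 1/2$ for $\rho \geq 2$. Statement (1) follows from these remarks and the choice of $K_0$.

For $\rho \geq 2$, the derivatives of $A$ of orders one to three are bounded uniformly in $\eps$. For $\rho \leq 2$:
\[
G(p) = \frac94 \frac{\rho^2}{\sqrt{\rho^2 + \eps^2}} ~.
\]
Statement (2) follows by scaling, since $\abs{p}^2 / \sqrt{1 + \abs{p}^2}$ has bounded first and second derivatives, and $(1+\abs{p}^2)^{3/4}$ has bounded second derivatives.

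If $\rho \leq \eps$ then $G \geq \rho^2/\eps \geq A/\sqrt{\eps}$. If $\eps \leq \rho \leq 2$ then $G \geq \rho \geq A^{2/3}$. If $\rho \geq 2$ then $G \geq 1/4$. This proves (3).

Finally, the integral in (4) is at most $4(\sqrt{\eps} \log(22/z_0) + 3 \cdot 22^{1/3} + 22) \leq 130$, and $z/\kappa(z) = 4 \max(\sqrt{\eps},z^{1/3},z) \leq 88$.
\end{proof}

\subsection{The Distance Formula}

Assume that $\lambda$ is small enough so that $\lambda^2 G \leq 1/2$, and define the smooth positive function $h$ on $\Real^2$ by:
\begin{equation} \label{eq:eikonal}
\lambda^2 \abs{\nabla A}^2 + \frac{R^2}{h^2} = 1 ~.
\end{equation}
Then $R = h(0) \leq h \leq \sqrt{2} R$, and $h$ is constant on $\set{\abs{p} \geq 3}$. By Lemma \ref{lem:A}, $w := \log h$ satisfies:
\begin{equation} \label{eq:w}
\abs{\nabla w} \leq C \lambda^2 ~, \qquad \norm{\nabla^2 w} \leq C \lambda^2 / \eps = C \lambda^3 m ~.
\end{equation}
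Let $\tilde M$ denote $\Real^2 \times S^m$ with the complete metric $\abs{dp}^2 + h(p)^2 g_{S^m}$, and let $\tilde d$ be its distance. We write $x = (p_x,\omega_x)$ and $A(x) = A(p_x)$, and denote by $\alpha(x,y) \in [0,\pi]$ the angle between $\omega_x$ and $\omega_y$.

If $D \supset B_3$ is closed and convex, then the nearest-point projection onto $D$ preserves $h$, and so induces a $1$-Lipschitz retraction of $\tilde M$ onto $D \times S^m$. Consequently:
\begin{equation} \label{eq:convex}
\text{any two points of $D \times S^m$ are joined by a minimizing geodesic inside it.}
\end{equation}

\begin{prop} \label{prop:distance}
If $p_x,p_y \in B(p_0,11)$ and $\alpha(x,y) \geq 1$, then:
\[
\abs{\tilde d(x,y) - R \alpha(x,y) - \lambda A(x) - \lambda A(y)} \leq 3 \sqrt{z_0} = 3 e^{-\sqrt{\lambda m}/2} ~.
\]
\end{prop}
\begin{proof}
Write $\alpha = \alpha(x,y)$. For the upper bound, start at $x$, let $p$ solve $\dot p = -\lambda \nabla A$, and let $\omega$ move towards $\omega_y$ along a fixed shortest arc with $\abs{\dot \omega} = R/h^2$. By (\ref{eq:eikonal}) this curve has unit speed. Stop at the first time $T$ at which $A \leq z_0$. Since $\frac{d}{ds} A = -\lambda G$, Lemma \ref{lem:A} gives $T \leq 130/\lambda$, so the angle covered is $\theta_x \leq T/R \leq 0.13$. Integrating (\ref{eq:eikonal}) along the curve:
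\[
T = \int_0^T \brac{\lambda^2 G + \frac{R^2}{h^2}} ds \leq \lambda A(x) + R \theta_x ~.
\]
From the endpoint we reach $\set{p=0}$, keeping $\omega$ fixed, at a cost of at most $\sqrt{2z_0}$. Do the same starting from $y$, and cover the remaining angle $\alpha - \theta_x - \theta_y > 0$ inside $\set{p = 0}$, where $h = R$. The total length is at most $R\alpha + \lambda A(x) + \lambda A(y) + 2\sqrt{2 z_0}$.

For the lower bound, let $(p(s),\omega(s))$ be any piecewise smooth curve from $x$ to $y$, and let $z$ be the minimum of $A$ along it. Let $0 \leq q \leq \kappa(z)$, so that $q \leq \kappa(A) \leq G$ on the curve. Then $b := R/\sqrt{1 - \lambda^2 q} \leq h$ there, and $1 - b^2/h^2 \geq \lambda^2(G-q)$. By the Cauchy--Schwarz inequality:
\begin{equation} \label{eq:calibration}
\sqrt{\abs{\dot p}^2 + h^2 \abs{\dot\omega}^2} \geq b \abs{\dot\omega} + \sqrt{1 - b^2/h^2} \, \abs{\dot p} \geq R\brac{1 + \frac{\lambda^2 q}{2}} \abs{\dot\omega} + \lambda \sqrt{G - q} \, \abs{\dot p} ~.
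\end{equation}
If $z \leq z_0$, take $q = 0$. Since $A$ descends from $A(x)$ to $z$ and then ascends to $A(y)$, the length is at least $R \alpha + \lambda (A(x) + A(y) - 2z_0)$, as required.

If $z > z_0$, take $q = \kappa(z)$. Then:
\[
\sqrt{G-q} \, \abs{\dot p} \geq \brac{1 - \frac{q}{G}} \sqrt{G} \, \abs{\dot p} \geq \brac{1 - \frac{\kappa(z)}{\kappa(A)}} \abs{\frac{d}{ds} A} ~.
\]
By Lemma \ref{lem:A}~(4), the integral of the right-hand side over the descent is at least:
\[
\int_z^{A(x)} \brac{1 - \frac{\kappa(z)}{\kappa(u)}} du \geq A(x) - z - 130 \kappa(z) \geq A(x) - 218 \kappa(z) ~,
\]
and similarly for the ascent. On the other hand, $R \alpha \lambda^2 q / 2 \geq 500 \lambda \kappa(z)$, which exceeds the total loss of $436 \lambda \kappa(z)$. So by (\ref{eq:calibration}), the length is at least $R\alpha + \lambda A(x) + \lambda A(y)$.
\end{proof}

\section{The Density} \label{sec:density}

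Fix a smooth, even and convex function $\zeta \geq 0$ on $\Real$ which vanishes exactly on $[-1,1]$. For $\beta \in \set{1,\lambda m}$, define:
\[
U(p) = U_\beta(p) := \lambda m \brac{(r-5)^2 + \zeta(4t)^2 + \zeta(\abs{p - p_0})^2} + \beta t^2 ~, \qquad \psi := U + m w ~.
\]
Thus $e^{-\psi} dvol_{\tilde M} = e^{-U} dp \, d\omega$. The function $U$ is a sum $\sum_i u_i^2$, where each $u_i$ is either affine, or convex and non-negative. Hence $\nabla^2 U \geq 2 \sum_i du_i \otimes du_i > 0$, and by the Cauchy--Schwarz inequality:
\begin{equation} \label{eq:U1}
dU \otimes dU \leq 2 U \, \nabla^2 U ~.
\end{equation}
On $B_3$ we have $2 \leq \abs{p-p_0} \leq 8$, and in this range $\zeta(\abs{p-p_0})^2$ has a positive definite Hessian. Therefore:
\begin{equation} \label{eq:U2}
\nabla^2 U \geq c \lambda m \, Id \;\text{ on } B_3 ~, \qquad U + \abs{\nabla U} \leq C \lambda m \;\text{ on } B(p_0,11) ~.
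\end{equation}

We recall the Ricci tensor of a warped product $g_B + \sum_i e^{2w_i} g_{S^{m_i}}$ (cf.\ \cite[Section 9.J]{Besse}). It is block diagonal. On the base it equals:
\begin{equation} \label{eq:Ric-base}
Ric_B - \sum_i m_i \brac{\nabla^2 w_i + dw_i \otimes dw_i} ~,
\end{equation}
and on unit vectors tangent to the $i$-th sphere it equals:
\begin{equation} \label{eq:Ric-fiber}
(m_i - 1) e^{-2w_i} - \Delta w_i - \sum_j m_j \scalar{\nabla w_j,\nabla w_i} ~.
\end{equation}
The Hessian of $\psi$ on $\tilde M$ is also block diagonal, with blocks $\nabla^2 \psi$ and $\scalar{\nabla \psi,\nabla w} Id$. So the two blocks of $Ric + Hess\, \psi$ on $\tilde M$ are $\mathcal{H}$ and $\mathcal{V} \, Id$, where:
\[
\mathcal{H} := \nabla^2 U - m \, dw \otimes dw ~, \qquad \mathcal{V} := \frac{m-1}{h^2} - \Delta w + \scalar{\nabla U,\nabla w} ~.
\]

\begin{lem} \label{lem:curvature}
There is a universal $\lambda > 0$ such that for all $m \geq 10/\lambda$ and both values of $\beta$:
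\begin{enumerate}
\item $\mathcal{H} > 0$ and $\mathcal{V} > 0$ on $\Real^2$.
\item $\mathcal{H} - \frac{1}{m} d\psi \otimes d\psi > 0$ on $B_3$.
\item $U \leq m/8$ on $B(p_0,11)$.
\end{enumerate}
\end{lem}
\begin{proof}
Outside $B_3$ the function $w$ is constant, and (1) is clear. On $B_3$, (\ref{eq:w}) and (\ref{eq:U2}) give $\abs{\nabla \psi} \leq C\lambda m$. Since $h^2 \leq 2 \cdot 10^6/\lambda^2$, we obtain there:
\[
\mathcal{H} - \tfrac{1}{m} d\psi \otimes d\psi \geq (c \lambda - C \lambda^4 - C\lambda^2) \, m \, Id ~, \qquad \mathcal{V} \geq (c\lambda^2 - C\lambda^3) \, m ~.
\]
Both are positive for small $\lambda$. Statement (3) follows from (\ref{eq:U2}).
\end{proof}

From now on $\lambda$, and hence $R$, is fixed and absorbed into the universal constants, and $m$ is assumed to be large.

Let $Q := [9/2,11/2] \times [-1/2,1/2]$, and let $\tilde\mu_\beta$ be the probability measure on $Q \times S^m$ proportional to $e^{-U_\beta} dp\, d\omega$. On $Q$ we have $\zeta(\abs{p-p_0}) = 0$ and $A = r + 11/2$. In particular, under $\tilde\mu_\beta$ the coordinates $r$, $t$ and $\omega$ are independent, and the law of $(r,\omega)$ does not depend on $\beta$. The variable $r$ is a symmetrically truncated Gaussian, with:
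\begin{equation} \label{eq:r}
\norm{r-5}_{\Psi_2} \leq C/\sqrt{m} ~.
\end{equation}
For $\beta = 1$, the density of $t$ is at most $3$, since $\zeta(4t)=0$ for $\abs{t} \leq 1/4$. For $\beta = \lambda m$, it is a Gaussian density multiplied by a non-increasing function of $\abs{t}$. Hence:
\begin{equation} \label{eq:t}
\Var_{\tilde\mu_1} t \geq c ~, \qquad E_{\tilde\mu_{\lambda m}} t^2 \leq C/m ~.
\end{equation}

\begin{lem} \label{lem:TV}
Let $0 \leq \varrho \leq e^{-U_\beta}$ be supported in $B(p_0,10)$, with $\varrho = e^{-U_\beta}$ on $Q$. Then the probability measure proportional to $\varrho(p) \, dp \, d\omega$ is within $e^{-cm}$ of $\tilde\mu_\beta$ in total variation.
\end{lem}
\begin{proof}
Outside $Q$ we have $U \geq \lambda m \min(1/4,\zeta(2)^2)$. On the disc $B(p_0,m^{-1/2})$ we have $U \leq 1$, so $\int_Q e^{-U} dp \geq c/m$.
\end{proof}

\section{Concentration of Distance Functions} \label{sec:conc}

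Let $\tilde\Omega := B(p_0,10) \times S^m$, a set of diameter at most $C$. We say that a random variable $Z$ is \emph{concentrated} if $\norm{Z - z}_{\Psi_2} \leq C/\sqrt{m}$ for some number $z$. One may then take $z = EZ$, at the cost of changing $C$. We will use two standard facts. By L\'evy's inequality, $C$-Lipschitz functions on $S^m$ or $S^{m-1}$ are concentrated. Also, concentration is preserved if we change $Z$ by at most $C/\sqrt{m}$ everywhere, or by at most $C$ on an event of probability at most $e^{-cm}$. In particular, for a function of bounded oscillation, it is preserved when the measure is changed by $e^{-cm}$ in total variation.

We first need to differentiate the formula of Proposition \ref{prop:distance}.

\begin{lem} \label{lem:gradient}
Let $x,y \in \tilde\Omega$, with $y$ outside the cut locus of $x$ and $1.1 \leq \alpha(x,y) \leq 2$. Let $e(y) \in T_x \tilde M$ be the unit vector tangent to $\set{p_x} \times S^m$ which points towards $\omega_y$. Then:
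\[
\abs{\nabla_x \tilde d(x,y) - \lambda \nabla A(x) + \frac{R}{h(p_x)} e(y)} \leq \frac{C}{m} ~.
\]
\end{lem}
\begin{proof}
Let $\gamma = (p,\omega) : [-1,1] \to \tilde M$ be a unit-speed geodesic with $\gamma(0) = x$. Along it, $p \in B(p_0,11)$ and $1 \leq \alpha(\gamma,y) \leq 2.1$. Set:
\[
f(s) := \tilde d(\gamma(s),y) - R\alpha(\gamma(s),y) - \lambda A(\gamma(s)) - \lambda A(y) ~.
\]
By Proposition \ref{prop:distance}, $\abs{f} \leq e^{-c\sqrt{m}}$. We must show that $\abs{f'(0)} \leq C/m$.

The eigenvalues of the curvature operator of $\tilde M$ are $0$, $(1-\abs{\nabla h}^2)/h^2$, and those of $-\nabla^2 h/h$. By (\ref{eq:w}), the sectional curvatures are at least $-Cm$. Since $\tilde d(\gamma,y) \geq R \geq 1$, the Hessian comparison theorem gives $\frac{d^2}{ds^2} \tilde d(\gamma,y) \leq C\sqrt{m}$ in the barrier sense.

By the geodesic equations, $\ddot p = h^2 \abs{\dot\omega}^2 \nabla w$, and $\omega$ moves along a great circle with $h^2\abs{\dot\omega}$ constant. Together with (\ref{eq:w}) and Lemma \ref{lem:A}, this gives $\abs{\frac{d^2}{ds^2}\alpha(\gamma,y)} \leq C$ and $\abs{\frac{d^2}{ds^2} A(\gamma)} \leq C\sqrt{m}$.

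It follows that $f(s) - Cms^2$ is concave, so $f(s) \leq f(0) + s f'(0) + C m s^2$. Taking $s = \pm m^{-2}$ yields $\abs{f'(0)} \leq 2 m^2 e^{-c\sqrt{m}} + C/m$, and the assertion follows.
\end{proof}

\begin{prop} \label{prop:conc}
For both values of $\beta$, the following functions, defined using $\tilde d$, are concentrated under $\tilde\mu_\beta$:
\begin{enumerate}
\item Every function of the form (\ref{eq:Phi}), with $x_1,\ldots,x_N \in \tilde\Omega$ and $N \leq e^{cm}$.
\item Every $\ell_{a,b}$ with $a \neq b \in \tilde\Omega$.
\end{enumerate}
\end{prop}
\begin{proof}
For fixed $x$, the event $\alpha(x,y) \notin [1.1,2]$ has probability at most $e^{-c_1 m}$, with $c_1>0$ universal. Let $N \leq e^{c_1 m/2}$, and compare $f$ in (\ref{eq:Phi}) with:
\[
f_0(\omega_y) := \Phi\brac{\brac{R\alpha(x_i,y) + \lambda A(x_i) + \lambda A(p_0)}_{i \leq N}} ~.
\]
This is an $R$-Lipschitz function on $S^m$, and $\abs{f - f_0} \leq C$. By Proposition \ref{prop:distance}, outside an event of probability $e^{-c_1 m/2}$, we have $\abs{f - f_0} \leq \lambda \abs{r_y - 5} + e^{-c\sqrt{m}}$. Statement (1) now follows from (\ref{eq:r}).

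For (2), by (\ref{eq:convex}) and Lemma \ref{lem:log}, it is enough to consider $\scalar{\log_x y,v}$ for $x \in \tilde\Omega$ and a unit vector $v$. This function is bounded by $C$. By Lemma \ref{lem:gradient}, outside an event of probability $e^{-c_1 m}$, it is within $C/m$ of:
\[
- \lambda \scalar{\nabla A(x),v} \, \tilde d(x,y) + \frac{R}{h(p_x)} \, \tilde d(x,y) \scalar{e(y),v} ~.
\]
The first term is concentrated by (1). The second is at most $C\abs{\scalar{e(y),v}}$ in absolute value, and $e(y)$ is uniformly distributed on the unit sphere of an $m$-dimensional subspace of $T_x\tilde M$. So the second term has $\Psi_2$-norm at most $C/\sqrt{m}$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:Main}]
The Euclidean ball shows that $\K_n > 0$, so we may assume that $n$ is large. Take $m = n-2$ and $\beta = 1$. Let $\Omega := B(p_0,9) \times S^m \subset \tilde M$, and let $\mu$ be proportional to $e^{-\psi} vol_{\tilde M}|_\Omega$. Near $\partial \Omega$ the metric is a product, so the boundary is convex. By (\ref{eq:convex}) and Lemma \ref{lem:curvature}, the convexity assumptions hold.

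By Lemma \ref{lem:TV} and Proposition \ref{prop:conc}, $\norm{\ell_{a,b} - E_\mu \ell_{a,b}}_{\Psi_2} \leq C/\sqrt{n}$ for all $a \neq b$ in $\Omega$. Hence $\sigma \leq C/\sqrt{n}$. On the other hand, $t$ is $1$-Lipschitz, and $\Var_\mu t \geq c$ by (\ref{eq:t}) and Lemma \ref{lem:TV}. Thus $D_{Che} \simeq D_{Poin} \leq C$, and $\K_n \geq c\sqrt{n}$.
\end{proof}

\section{Approximation by Closed Manifolds} \label{sec:AA}

Write $n = 2 + m + k$ with $k \in \set{m,m+1}$. Fix a smooth convex function $\Theta \geq 0$ on $[0,\infty)$ which vanishes on $[0,9]$ and has $\Theta(10) = 1$. Define:
\[
\phi(p) := e^{-2U(p)/k} - \Theta(\abs{p - p_0}) ~, \qquad D := \set{\phi \geq 0} ~.
\]
Then $B(p_0,9) \subset D \subset B(p_0,10)$. By (\ref{eq:U1}) and Lemma \ref{lem:curvature}~(3), we have $\frac2k \, dU \otimes dU \leq \frac12 \nabla^2 U$ on $B(p_0,11)$, so $\phi$ has a negative definite Hessian there. Hence $D$ is convex, and $\nabla \phi \neq 0$ on $\partial D$.

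For $\delta > 0$, consider the smooth closed hypersurface:
\[
N_\delta := \set{(p,\xi) \in \Real^2 \times \Real^{k+1} \; ; \; \abs{\xi}^2 = \delta^2 \phi(p) h(p)^{-2m/k}} ~,
\]
which is diffeomorphic to $S^{k+2}$. Let $M^\delta = M^\delta_\beta$ denote $N_\delta \times S^m$ with the metric $g_{N_\delta} + h(p)^2 g_{S^m}$, and let $d_\delta$ and $\mu_\delta$ be its distance and normalized volume. Over the interior of $D$, the metric reads:
\begin{equation} \label{eq:doubly}
\brac{\abs{dp}^2 + \delta^2 du^2} + \delta^2 u^2 g_{S^k} + h^2 g_{S^m} ~, \qquad u := \phi^{1/2} h^{-m/k} ~.
\end{equation}
Let $\Pi : M^\delta \to D \times S^m \subset \tilde\Omega$ be the map which forgets $\xi$. It is $1$-Lipschitz.

\begin{lem} \label{lem:collapse}
Fix $n$ and $\beta$, and let $\delta \to 0$. Then:
\begin{enumerate}
\item $M^\delta$ has positive Ricci curvature for all small $\delta$.
\item $\sup_{x,y} |d_\delta(x,y) - \tilde d(\Pi x,\Pi y)| \to 0$.
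\item For all small $\delta$, $\Pi_* \mu_\delta$ is within $e^{-cm}$ of $\tilde\mu_\beta$ in total variation.
\end{enumerate}
\end{lem}
\begin{proof}
Over the complement of $B_3$, $h$ is constant. There $N_\delta$ is a regular level set of a function with positive definite Hessian, so it has positive sectional curvature, and $M^\delta$ is its Riemannian product with a round sphere.

Over the compact set $B_3$, we have $k \log u = -\psi$, and the base metric in (\ref{eq:doubly}) converges smoothly to $\abs{dp}^2$. Apply (\ref{eq:Ric-base}) and (\ref{eq:Ric-fiber}) with the warping exponents $w$ and $\log \delta - \psi/k$. On the base, the Ricci tensor converges uniformly to:
\[
-m \nabla^2 w - m \, dw \otimes dw + \nabla^2 \psi - \tfrac1k d\psi \otimes d\psi = \mathcal{H} - \tfrac1k d\psi \otimes d\psi ~.
\]
Along $S^m$ it converges uniformly to $\mathcal{V}$. Along $S^k$ it equals $(k-1)/(\delta u)^2$ plus a term which remains bounded. Statement (1) therefore follows from Lemma \ref{lem:curvature}.

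For (2), it is enough to bound $d_\delta$ from above. Let $0 < s < 1/9$, and set $D_s := p_0 + (1-s)(D - p_0)$. This convex set contains $B_3$ and lies in the interior of $D$. If $p_x \notin D_s$, move $p_x$ towards $p_0$ until it reaches $D_s$, keeping $\omega$ and the direction of $\xi$ fixed (choose any direction if $\xi = 0$). Since $u$ is concave along this segment, the path has length at most $10 s + 2\delta \max u$. Do the same for $y$. Join the projections of the resulting points by a minimizing geodesic in $D_s \times S^m$, using (\ref{eq:convex}), and lift it to $M^\delta$ with the direction of $\xi$ fixed. Lifting multiplies the length by at most $1 + \delta \max_{D_s} \abs{\nabla u}$. Finally, rotate $\xi$, at a cost of at most $\pi \delta \max u$. The upper limit of the quantity in (2) is thus at most $40s$, and $s$ is arbitrary.

By (\ref{eq:doubly}), $\Pi_*\mu_\delta$ is proportional to $\phi^{k/2} \sqrt{1 + \delta^2 \abs{\nabla u}^2} \, dp \, d\omega$ on $D \times S^m$. Since $\phi^{1/2} \abs{\nabla u}$ is bounded, this density converges uniformly to $\phi^{k/2}$. Lemma \ref{lem:TV} applies to $\varrho = \phi^{k/2} 1_D$, and (3) follows.
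\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closed}]
Take $M_0 := M^\delta_{\beta}$ with $\beta = 1$, and $M_1 := M^\delta_{\beta}$ with $\beta = \lambda m$. Here $\delta$ is so small that Statements (1) and (3) of Lemma \ref{lem:collapse} hold, and the error in Statement (2) is at most $\min(\eta,1) e^{-n}$. Both manifolds have $Ric > 0$ and diameter at most $C$. Recall that $m \simeq n$.

\smallskip
(1) On $M_0$, the function $t$ is $1$-Lipschitz and has variance at least $c$ by (\ref{eq:t}). Hence $D_{Che}(M_0) \leq C$. On $M_1$, fix a point $(p_0,\xi_0) \in N_\delta$, and set $y^* := (p_0,\xi_0,\omega_y)$. Then $d_\delta(y,y^*) \leq \abs{p_y - p_0} + e^{-n}$, which has expectation at most $C/\sqrt{n}$ by (\ref{eq:r}) and (\ref{eq:t}). If $f$ is $1$-Lipschitz, then $f(y^*)$ is a $C$-Lipschitz function of $\omega_y \in S^m$, and so $\norm{f - E f}_{L_1} \leq C/\sqrt{n}$. Theorem \ref{thm:Milman} gives $D_{Che}(M_1) \geq c\sqrt{n}$.

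\smallskip
(2) A function of the form (\ref{eq:Phi}) is within $e^{-n}$ of the corresponding function of $\Pi y$, formed using $\tilde d$ and the points $\Pi x_i$. Similarly, if $d_\delta(a,b) \geq \eta$, then $\ell_{a,b}(y)$ is within $C e^{-n}$ of:
\[
\frac{\tilde d(\Pi a,\Pi b)}{d_\delta(a,b)} \; \ell_{\Pi a,\Pi b}(\Pi y) ~,
\]
interpreted as $0$ if $\Pi a = \Pi b$. The first factor is at most $1$. In both cases the claim follows from Proposition \ref{prop:conc} and Lemma \ref{lem:collapse}~(3).

\smallskip
(3) The law of $(r,\omega)$ is the same under $\tilde\mu_1$ and $\tilde\mu_{\lambda m}$. By Lemma \ref{lem:collapse}~(3), we may couple $Y_i$ with $Y_i'$, independently for each $i$, so that with probability at least $1 - 2e^{-cm}$ both lie over $Q$ and have the same coordinates $(r_i,\omega_i)$. For $i \neq j$, the angle $\alpha_{ij}$ between $\omega_i$ and $\omega_j$ is at least $1$ with probability at least $1 - e^{-cm}$. If $N \leq e^{c'n}$ for a small enough universal $c'$, then all of these events hold simultaneously with probability at least $1 - e^{-c'n}$. The metric on $\tilde M$ does not depend on $\beta$. So by Proposition \ref{prop:distance}, for all $i \neq j$, both $d(Y_i,Y_j)$ and $d(Y_i',Y_j')$ are then within $e^{-c\sqrt{n}}$ of the same number $R \alpha_{ij} + \lambda(r_i + r_j + 11)$.
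\end{proof}

\section{Non-negative Sectional Curvature} \label{sec:sectional}

The example for Theorem \ref{thm:sectional} is a Euclidean unit ball with a short cylindrical collar attached along its boundary. Nearly all of the volume lies in the collar, and is spread evenly along it. Most geodesics, however, cut through the ball, and so the distance functions behave almost as they do in $\Real^n$.

Let $m := n-1$, $L := m^{-1/4}$ and $s_0 := 1 - L^2$. Let $h$ now denote a smooth, concave and non-decreasing function on $[0,\infty)$, with $h(s) = s$ on $[0,s_0]$, which is constant on $[1,\infty)$. Thus $s_0 \leq h \leq 1$ on $[s_0,\infty)$. Equip $\Real^n$ with the metric $ds^2 + h(s)^2 g_{S^m}$, where $s = \abs{x}$. The eigenvalues $-h''/h$ and $(1-h'^2)/h^2$ of its curvature operator are non-negative.

Let $\Omega := \set{\abs{x} \leq 1+L}$, with its normalized volume $\mu$. The boundary is totally geodesic, and $s \mapsto \min(s,1+L)$ induces a $1$-Lipschitz retraction onto $\Omega$, so the convexity assumptions hold. Below, $O(\cdot)$ hides universal constants only.

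\begin{lem} \label{lem:cup}
Let $x,y \in \Omega \setminus \set{0}$ form an angle $\alpha$ with $\abs{\alpha - \pi/2} \leq 1/100$. Assume that $\abs{y} \geq 1-L$, and that $y$ is outside the cut locus of $x$.
\begin{enumerate}
\item If $\abs{x} \leq s_0$, then $\log_x y = y - x + O(L^2)$.
\item If $\abs{x} > s_0$, then the radial component of $\log_x y$ is $b(x) + O(\abs{\cos \alpha} + L^2)$, where $b(x)$ does not depend on $y$.
\end{enumerate}
\end{lem}
\begin{proof}
By symmetry, the unit-speed minimizing geodesic from $x$ to $y$ lies in the plane which they span, and sweeps out the angle $\alpha$. Let $\theta$ be the polar angle in this plane, and let $j = h^2 |\dot\theta|$ be Clairaut's constant. Write $d = d(x,y)$. Along the geodesic $h \geq j$, and since $h(s) \leq s$, we have for large $n$:
\[
j \alpha \leq d \leq \abs{x-y} \leq 1.43 ~.
\]
Hence $j \leq 0.92$. In the shell $\set{s \geq s_0}$ it follows that $\dot s^2 = 1 - j^2/h^2 \geq c$. The geodesic thus crosses the shell monotonically, sweeping out an angle $O(L)$. Consequently, it consists of a straight segment in the flat ball $\set{s \leq s_0}$, on a line at distance $j$ from the origin, and of at most two end pieces in the shell.

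The angle and the length of an end piece which reaches the radius $s_1 \leq 1+L$ are:
\[
\int_{s_0}^{s_1} \frac{j \, ds}{h \sqrt{h^2 - j^2}} \qquad \text{and} \qquad \int_{s_0}^{s_1} \frac{h \, ds}{\sqrt{h^2 - j^2}} ~.
\]
The interval has length $O(L)$, and $h(s) = s + O(L)$ on it. Replacing $h(s)$ by $s$ therefore changes both integrals by $O(L^2)$. In other words, if we prolong the straight segment in Euclidean space to points $\hat x,\hat y$ with $\abs{\hat x} = \abs{x}$ and $\abs{\hat y} = \abs{y}$, then:
\[
\hat x = x + O(L^2) ~, \qquad \hat y = y + O(L^2) ~, \qquad d = \abs{\hat x - \hat y} + O(L^2) ~.
\]
If $\abs{x} \leq s_0$, then $\hat x = x$ and $\log_x y = d \cdot (\hat y - x)/\abs{\hat y - x}$, which proves (1).

Now let $\abs{x} > s_0$, and write $h_x = h(\abs{x})$. The geodesic starts inwards, so the radial component of $\log_x y$ is $-\sqrt{d^2 - (jd)^2/h_x^2}$. Computing the area of the triangle $0,\hat x,\hat y$ in two ways gives $jd = \abs{x}\abs{y} \sin\alpha + O(L^2)$. Hence:
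\[
d^2 - \frac{(jd)^2}{h_x^2} = \abs{x}^2 + \abs{y}^2 \brac{1 - \frac{\abs{x}^2}{h_x^2}} + O(\abs{\cos\alpha} + L^2) ~.
\]
Both $\abs{y}^2 - 1$ and $1 - \abs{x}^2/h_x^2$ are $O(L)$, so we may replace $\abs{y}^2$ by $1$ on the right. The resulting main term equals $1 + O(L)$ and does not depend on $y$. Taking square roots proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sectional}]
Under $\mu$, the density of $\abs{y}$ is proportional to $h^m$. It attains its maximum on all of $[1,1+L]$, and so it is at most $1/L$. The $1$-Lipschitz function $\abs{y}$ therefore has variance at least $L^2/12$, and $D_{Che} \leq C/L \leq C n^{1/4}$.

It remains to show that $\sigma \leq C/\sqrt{n}$, for which we use Lemma \ref{lem:log}. Fix $x \in \Omega$ and a unit tangent vector $v$ at $x$. If $x = 0$, then $\log_x y = y$, and $E_\mu \scalar{y,v}^2 \leq 4/n$ by rotational invariance. Otherwise, note that:
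\[
\mu\set{\abs{y} < 1-L} \leq \frac{(1-L)^m}{L(1-L^2)^m} = \frac{1}{L(1+L)^m} ~.
\]
So the hypotheses of Lemma \ref{lem:cup} fail with probability at most $C/n$. Since $\log_x y$ is bounded, this event contributes at most $C/n$ to the variance.

If $\abs{x} \leq s_0$, Lemma \ref{lem:cup} gives $\Var_\mu \scalar{\log_x y,v} \leq C(1/n + L^4) \leq C/n$. If $\abs{x} > s_0$, it gives the same bound for the radial component, because $E_\mu \cos^2\alpha = 1/n$. The tangential component has bounded length, and its direction is uniformly distributed on the unit sphere of $x^\perp$. Its scalar product with $v$ thus has second moment at most $C/n$. We conclude that $\sigma \leq C/\sqrt{n}$, and so $D_{Che} \, \sigma \leq C n^{-1/4}$.
\end{proof}

\end{document}
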